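\documentclass[reqno,oneside,12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Forced waves at low viscosity: a short proof]{Forced waves at low viscosity: \\ a short proof of the long-time decomposition}
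\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frantz and Wrochna on forced waves governed by $P-i\nu Q$, where $P$ is a pseudo-differential operator of order zero with non-trapping dynamics and $Q$ is a viscosity term of order two. A single differential inequality of Mourre type yields both an $O(\nu^{-1/3})$ resolvent bound and the zero viscosity limit. The solution is then decomposed by smoothing the Heaviside function in Duhamel's formula. No microlocal propagation estimates are needed, and the conclusions are stronger: the remainder decays rapidly in $L^2$, and for spectrally localized forcing the inviscid limit is uniform over all times.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Internal waves forced at a fixed frequency $\omega_0$ can concentrate on thin sets called attractors. Colin de Verdi\`ere and Saint-Raymond \cite{CS} explained this using a model in which the Hamiltonian is a self-adjoint pseudo-differential operator $P$ of order zero on a closed manifold. The model was developed further by Colin de Verdi\`ere \cite{CdV} and Dyatlov--Zworski \cite{DZ}. With a viscosity $\nu\geq 0$ and a positive elliptic operator $Q$ of order two, the equation is
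\begin{equation}\label{eq:ve}
(i\partial_t-P+i\nu Q)u_\nu(t)=fe^{-i\omega_0t},\qquad u_\nu(0)=0.
\end{equation}

Frantz and Wrochna \cite{FW} described $u_\nu(t)$ for small $\nu$ and for $t$ just beyond the scale $\nu^{-1/3}$. Their proof extends propagation of singularities and radial estimates to $P_\nu:=P-i\nu Q$, and combines them with spectral cutoffs and a contour integral for $e^{-itP_\nu}$. The purpose of this note is to obtain their theorem from the basic rules of the pseudo-differential calculus and Gr\"onwall's inequality.

\subsection{Setting and main result}
The setting is that of \cite{FW}. Replacing $P$ by $P-\omega_0$ and $u_\nu$ by $e^{i\omega_0t}u_\nu$, we take $\omega_0=0$. Let $M$ be a closed manifold of dimension at least two with a fixed smooth density. The scalar product $\bra\cdot,\cdot\ket$ of $L^2(M)$ is linear in the first argument, and $\|\cdot\|$ stands for both the $L^2$ norm and the operator norm on $L^2(M)$.

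\begin{hypothesis}\label{hyp:1}
The operator $P\in\Psi^0(M)$ is self-adjoint. Its principal symbol $p$ is homogeneous of degree zero, and $dp\neq0$ on $\Sigma_0:=p^{-1}(0)\subset T^*M\setminus0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
The operator $P$ has simple structure: the Hamilton flow on $\Sigma_0$ runs from a weakly hyperbolic repulsor to a weakly hyperbolic attractor, as specified in Definition \ref{def:simple}.
\end{hypothesis}

The operator $Q\in\Psi^2(M)$ is elliptic, non-negative and invertible, so that $Q\geq c_0$ for some $c_0>0$. The norm of $H^s(M)$ is $\|u\|_s=\|Q^{s/2}u\|$. We write $(P-i0)^{-1}f$ for the limit of $(P-i\eta)^{-1}f$ as $\eta\to0+$; its existence is proved along the way. Constants $C$ never depend on $f$, $t$ or $\nu$.

\begin{theorem}[cf.~Theorem \ref{thm:dec} and Proposition \ref{prop:unif}]\label{thm:main}
Suppose that Hypotheses \ref{hyp:1}--\ref{hyp:2} hold and that $0\notin\spec_{\rm pp}(P)$. There is $\delta>0$ such that, for every $f\in C^\infty(M)$ and $\nu>0$, the solution of \eqref{eq:ve} can be written as
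\[
u_\nu(t)=u_{\nu,\infty}+b_\nu(t)+e_\nu(t),\qquad u_{\nu,\infty}=-P_\nu^{-1}f,
\]
and the following statements hold for every $s>\frac12$.
\begin{enumerate}
\item As $\nu\to0+$, $u_{\nu,\infty}$ tends to $u_{0,\infty}:=-(P-i0)^{-1}f$ in $H^{-s}(M)$.
\item $\|b_\nu(t)\|\leq C\|f\|$ for all $t\geq0$ and $\nu>0$.
\item For all $\delta_1,\delta_2,c>0$ there is $C$ such that
\[
\|e_\nu(t)\|\leq Ct^{-\delta_2}\|f\|\quad\text{whenever }t\geq c\,\nu^{-\frac13-\delta_1}.
\]
\item If moreover $f\in\Ran\one_{[-\delta,\delta]}(P)$, then
\[
\lim_{\nu\to0+}\,\sup_{t\geq0}\|u_\nu(t)-u_0(t)\|_{-s}=0,\qquad
\lim_{t\to+\infty}\|u_0(t)-u_{0,\infty}\|_{-s}=0.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Thm.~1.1]{FW}. There, (2) is stated with $\|f\|_1$ on the right; (3) is stated in $H^{-1/2-}(M)$, for some $\delta_2$ and for $t\sim\nu^{-1/3-\delta_1}$; and the supremum in (4) is over $t>\nu^{-1/3-}$. The two limits in (4) together also give the version \cite[Prop.~4.2]{FW}, in which $u_\nu(t)$ is compared with $u_{0,\infty}$.

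\subsection{Bibliographical remarks}
We know of no earlier proof of the theorem besides the one in \cite{FW}. The eigenvalues of $P_\nu$ for small $\nu$ are studied by Galkowski--Zworski \cite{GZ} and Wang \cite{Wang}. J\'ez\'equel--Wang \cite{JW} treat the stationary viscous problem in planar domains with analytic boundary.

The tools used below are classical. The method of differential inequalities and the quadratic estimate \eqref{eq:quad} are due to Mourre \cite{Mourre}, and the way we extract H\"older continuity goes back to Perry--Sigal--Simon \cite{PSS}. See \cite{ABG} for this theory, including the removal of compact errors from a Mourre estimate. The conjugate operator is a quantized escape function, as in \cite{CS,CdV}. Closest to Section \ref{s:res} is the work of Royer \cite{Royer1,Royer2}, who adapted Mourre's method to dissipative operators and used the quadratic estimate to control the dissipative part. His theorems require that part to be bounded relative to the self-adjoint part, as an operator or as a form, which is not the case for $P_\nu$. A related non-self-adjoint theory without spectral cutoffs is given by Boussa\"{\i}d--Gol\'enia \cite[App.~B]{BG}.

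The splitting in Section \ref{s:final} is the device behind Ingham's Tauberian theorem \cite{Ingham} and its quantified versions by Chill--Seifert \cite{ChS}. Turning an $O(\nu^{-1/3})$ resolvent bound into decay by repeated integration by parts is an idea from \cite{FW}. Lemma \ref{lem:escape} is due to Colin de Verdi\`ere \cite[Thm.~3.1]{CdV}. To be self-contained we include a short proof, modeled on arguments of Ma\~n\'e \cite{Mane} and Lewowicz \cite{Lew} in hyperbolic dynamics.

\subsection{Structure of proofs}
In Section \ref{s:comm} we turn the hypotheses into one operator inequality, $B_\omega\geq1$, where $B_\omega$ is a modified commutator of $P$ with a first order operator. It holds on all of $L^2(M)$, so no localization in phase space or in energy is needed afterwards.

In Section \ref{s:res} we differentiate $\bra(P_\nu-z-i\eps B_\omega)^{-1}f,f\ket$ in $\eps$. The high order of $Q$ causes no trouble, because its commutator with a first order operator is again of order two and is controlled by the dissipation. One derivative is left over, and it can be placed on either side of a scalar product. Placing it on the solution gives $\|(P_\nu-\omega)^{-1}\|=O(\nu^{-1/3})$. Placing it on $f$ gives the zero viscosity limit. This step replaces the propagation and radial estimates of \cite[Sec.~2]{FW}, as well as the uniqueness theorem for outgoing solutions adapted there from \cite{DZ}.

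In Section \ref{s:final} we cut off the frequency dual to time, instead of the spectrum of $P$. The term $b_\nu$ is then bounded simply because $e^{-itP_\nu}$ is a contraction, and the resolvent is needed only near $0$. This replaces the contour integral and the analysis of $(P_\nu-\omega)^{-1}\varphi(P)$ in \cite[Secs.~3--4]{FW}.

The textbook facts that we use are listed in Appendix \ref{app}. The assumptions of Theorem \ref{thm:main} are in force throughout.

\section{Escape function and commutator estimate}\label{s:comm}

\subsection{The escape function}
Let $r=|\xi|$ be the norm on $T^*M$ given by a Riemannian metric, and let $H_p$ be the Hamilton vector field of $p$. The flow $\Phi_t$ of $rH_p$ on $T^*M\setminus0$ preserves $\Sigma_0$ and commutes with dilations. Since $H_pr$ is homogeneous of degree zero,
\begin{equation}\label{eq:speed}
\Big|\frac{d}{dt}\log r(\Phi_t(q))\Big|\leq a:=\sup|H_pr|<\infty,
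\end{equation}
so the flow is complete. Let $\kappa$ be the quotient map by dilations, whose range is identified with fiber infinity. The induced flow on the quotient is also written $\Phi_t$.

\begin{definition}[{\cite{CdV}, \cite[Defs.~2.4, 2.6, 2.11]{FW}}]\label{def:simple}
The operator $P$ has \emph{simple structure} if there are closed invariant sets $L_0^\pm\subset\kappa(\Sigma_0)$, with cones $\Lambda_0^\pm=\kappa^{-1}(L_0^\pm)$, such that:
\begin{enumerate}
\item $L_0^\pm=\bigcap_{\pm t\geq0}\Phi_t(V_\pm)$ for some open neighborhoods $V_\pm$ of $L_0^\pm$ in $\kappa(\Sigma_0)$;
\item there are smooth real functions $k_\pm$, homogeneous of degree one, with $\pm k_\pm>0$ and $H_pk_\pm>0$ on $\Lambda_0^\pm$;
\item the basins $\mathcal B^\pm=\{q\in\Sigma_0:\kappa(\Phi_t(q))\to L_0^\pm\text{ as }t\to\pm\infty\}$ cover $\Sigma_0$, and $\mathcal B^+\setminus\Lambda_0^+=\mathcal B^-\setminus\Lambda_0^-$.
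\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:escape}
There is a real $k\in C^\infty(T^*M\setminus0)$, homogeneous of degree one, such that $H_pk>0$ on $\Sigma_0$.
\end{lemma}

\begin{proof}
\textbf{1.} The function $r$ is unbounded on each trajectory in $\Sigma_0$. Indeed, let $q\in\mathcal B^\pm$ and $y(t)=\pm k_\pm(\Phi_{\pm t}(q))$. By condition (2), for large $t$ we have $0<y\leq Cr$ and $y'=rH_pk_\pm\geq r/C$ along the trajectory. Hence $y$ and $r$ tend to infinity.

\textbf{2.} By homogeneity and compactness of $\kappa(\Sigma_0)$, there is therefore $T_0>0$ such that each $q\in\Sigma_0$ satisfies $r(\Phi_t(q))>2r(q)$ for some $|t|\leq T_0$. Let $T=jT_0$ with $j$ a positive integer. By iteration, the maximum of $r(\Phi_t(q))$ over $|t|\leq T$ is at least $2^jr(q)$. It is attained within distance $T_0$ of $T$ or $-T$, since otherwise it could be doubled. By \eqref{eq:speed}, if $j$ is large enough then
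\[
r\circ\Phi_T+r\circ\Phi_{-T}\geq e^{-aT_0}2^jr>2r\quad\text{on }\Sigma_0.
\]
We can thus take $k=\int_0^T(r\circ\Phi_t-r\circ\Phi_{-t})\,dt$, because $rH_pk=r\circ\Phi_T+r\circ\Phi_{-T}-2r$.
\end{proof}

\subsection{A global positive commutator estimate}

\begin{lemma}\label{lem:mourre}
There are a symmetric $A\in\Psi^1(M)$ and constants $\lambda>0$, $0<\delta\leq\frac12$ such that, for $|\omega|\leq2\delta$, the self-adjoint operator
\[
B_\omega:=i[P,A]+\lambda P(P-\omega)\in\Psi^0(M)
\]
has positive principal symbol and satisfies $B_\omega\geq1$ on $L^2(M)$.
\end{lemma}

\begin{proof}
Multiply $k$ by a constant so that $H_pk>3$ on $\Sigma_0$. By homogeneity and compactness, $H_pk+\lambda_0p^2>3$ on all of $T^*M\setminus0$ for some $\lambda_0>0$. Let $A\in\Psi^1(M)$ be symmetric with principal symbol $k$, and let $E\in\Psi^0(M)$ have principal symbol $(H_pk+\lambda_0p^2-3)^{1/2}$. Then
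\[
i[P,A]+\lambda_0P^2=3+E^*E-K,
\]
where $K\in\Psi^{-1}(M)$ is compact and self-adjoint.

We claim that $K\leq1+\lambda_1P^2$ for some $\lambda_1>0$. If not, there are unit vectors $w_j$ with $\bra Kw_j,w_j\ket>1+j\|Pw_j\|^2$. Then $Pw_j\to0$, so a subsequence converges weakly to an element of $\Ker P=\{0\}$. Along it $Kw_j\to0$, which is a contradiction.

With $\lambda=\lambda_0+\lambda_1$ we get $B_0\geq2$, and the principal symbol of $B_0$ exceeds $3$. Since $B_\omega=B_0-\lambda\omega P$, it remains to take $\delta$ small.
\end{proof}

We fix $A$, $\lambda$, $\delta$ and put $Z=iA+\frac\lambda2P\in\Psi^1(M)$. Then
\begin{equation}\label{eq:B}
B_\omega=(P-\omega)Z+Z^*(P-\omega).
\end{equation}
Although $Z$ has order one, the operation in \eqref{eq:B} does not raise the order:
\begin{equation}\label{eq:order}
VZ+Z^*V=i[V,A]+\tfrac\lambda2(VP+PV)\in\Psi^\ell(M)\quad\text{for }V\in\Psi^\ell(M).
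\end{equation}

\section{Resolvent estimates and zero viscosity limit}\label{s:res}

\subsection{The differential inequality}
Let
\[
\Omega=\{(\nu,z):\ 0\leq\nu\leq1,\ |\Re z|\leq2\delta,\ 0\leq\Im z\leq1\}.
\]
For $(\nu,z)\in\Omega$ with $z=\omega+i\eta$, and for $0<\eps\leq1$, we set
\[
W=\eta+\nu Q+\eps B_\omega,\qquad G_\eps=G_\eps(\nu,z)=(P-\omega-iW)^{-1}.
\]
The operators $P-\omega\mp iW$ have domain $H^2(M)$ if $\nu>0$ and $L^2(M)$ if $\nu=0$. They are adjoint to each other, being bounded perturbations of $\mp i\nu Q$, and
\[
\|(P-\omega\mp iW)w\|\,\|w\|\geq\bra Ww,w\ket\geq\eps\|w\|^2.
\]
So $G_\eps$ exists and $\|G_\eps\|\leq\eps^{-1}$. Both operators are elliptic, of order two if $\nu>0$ and of order zero if $\nu=0$. Hence $G_\eps$ and $G_\eps^*$ preserve $C^\infty(M)$.

If $\nu,\eta\geq0$ are not both zero, the same lower bound with $\eps=0$ shows that $R_\nu(z):=(P_\nu-z)^{-1}$ exists and has norm at most $(\eta+c_0\nu)^{-1}$. In that case $G_\eps\to R_\nu(z)$ in norm as $\eps\to0+$, since $B_\omega$ is bounded.

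All constants in this section are uniform in $(\nu,z)\in\Omega$ and $0<\eps\leq1$.

\begin{lemma}\label{lem:ode}
Let $f\in C^\infty(M)$ and $F(\eps)=\bra G_\eps f,f\ket$. Then
\begin{equation}\label{eq:quad}
\eps\|w\|^2+\nu\|w\|_1^2\leq|F(\eps)|\quad\text{for }w=G_\eps f\text{ and }w=G_\eps^*f,
\end{equation}
and
\begin{equation}\label{eq:ode}
|F'|\leq C\big(|F|+m|F|^{1/2}\big),\qquad
m(\eps):=\min\big(\eps^{-1/2}\|f\|_1,\ \nu^{-1/2}\|f\|\big).
\end{equation}
The second entry of the minimum is omitted if $\nu=0$.
\end{lemma}

\begin{proof}
The smooth functions $u=G_\eps f$ and $v=G_\eps^*f$ satisfy $F=\bra u,f\ket=\bra f,v\ket$ and
\begin{equation}\label{eq:uv}
(P-\omega)u=f+iWu,\qquad(P-\omega)v=f-iWv.
\end{equation}
Pairing these equations with $u$ and $v$ respectively and taking imaginary parts gives $\bra Wu,u\ket=\bra Wv,v\ket=\Im F$. This proves \eqref{eq:quad}, as $W\geq\eps+\nu Q$.

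Next, $\partial_\eps G_\eps=iG_\eps B_\omega G_\eps$. By \eqref{eq:B} and \eqref{eq:uv},
\begin{align*}
-iF'=\bra B_\omega u,v\ket&=\bra Zu,(P-\omega)v\ket+\bra(P-\omega)u,Zv\ket\\
&=\bra Zu,f\ket+\bra f,Zv\ket+i\bra(WZ+Z^*W)u,v\ket.
\end{align*}
By \eqref{eq:order} with $V=1,Q,B_0,P$, the modulus of the last term is at most
\[
C(\eta+\eps)\|u\|\|v\|+C\nu\|u\|_1\|v\|_1\leq C\big(\bra Wu,u\ket+\bra Wv,v\ket\big)\leq 2C|F|.
\]
In the first two terms we may move $Z$ to $f$ or leave it in place. Thus, for $w=u$ or $w=v$, \eqref{eq:quad} gives
\[
|\bra Zw,f\ket|\leq C\min\big(\|w\|\|f\|_1,\ \|w\|_1\|f\|\big)\leq Cm|F|^{1/2}.\qedhere
\]
\end{proof}

If $f\neq0$ then $F$ does not vanish, by \eqref{eq:quad}, and \eqref{eq:ode} shows that $y=|F|^{1/2}$ satisfies the linear inequality $|y'|\leq C(y+m)$. We apply Gr\"onwall's inequality backwards from a point $\eps_0$, where $y(\eps_0)\leq\eps_0^{-1/2}\|f\|$. The result is
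\begin{equation}\label{eq:gronwall}
|F(\eps)|^{1/2}\leq C\Big(\eps_0^{-1/2}\|f\|+\int_0^{\eps_0}m(\eps')\,d\eps'\Big),\qquad0<\eps\leq\eps_0\leq1.
\end{equation}
The next two propositions correspond to the two entries in the definition of $m$.

\subsection{The resolvent bound}

\begin{proposition}\label{prop:third}
For all $\nu>0$ and $|\omega|\leq2\delta$ we have $\|R_\nu(\omega)\|\leq C\nu^{-1/3}$.
\end{proposition}

\begin{proof}
For $\nu\geq1$ this follows from $\|R_\nu(\omega)\|\leq(c_0\nu)^{-1}$. For $\nu\leq1$, use $m\leq\nu^{-1/2}\|f\|$ and $\eps_0=\nu^{1/3}$ in \eqref{eq:gronwall}, and let $\eps\to0+$. This gives $|\bra R_\nu(\omega)f,f\ket|\leq C\nu^{-1/3}\|f\|^2$ for all smooth $f$. We conclude by polarization and density.
\end{proof}

\subsection{The zero viscosity limit}

\begin{proposition}\label{prop:lap}
Let $\frac12<s\leq1$ and $f\in C^\infty(M)$. The map $(\nu,z)\mapsto R_\nu(z)f$, defined where $\nu+\Im z>0$, extends to a continuous map $\Omega\to H^{-s}(M)$. In particular, the two limits
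\begin{equation}\label{eq:lap}
\lim_{\nu\to0+}P_\nu^{-1}f=\lim_{\eta\to0+}(P-i\eta)^{-1}f
\end{equation}
exist in $H^{-s}(M)$ and coincide. Moreover, with $\gamma=(2s-1)/4$,
\begin{equation}\label{eq:holder}
\|R_\nu(\omega)f-R_\nu(0)f\|_{-s}\leq C|\omega|^\gamma\|f\|_1,\qquad0<\nu\leq1,\quad|\omega|\leq2\delta.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1.} Using $m\leq\eps^{-1/2}\|f\|_1$ and $\eps_0=1$ in \eqref{eq:gronwall}, we get $|F|\leq C\|f\|_1^2$. Inserting this into \eqref{eq:ode} and \eqref{eq:quad} gives, for all smooth $f$,
\begin{equation}\label{eq:half}
|\bra\partial_\eps G_\eps f,f\ket|\leq C\eps^{-1/2}\|f\|_1^2,\qquad\|G_\eps f\|\leq C\eps^{-1/2}\|f\|_1.
\end{equation}
We polarize the first bound, and combine the second with $\partial_\eps G_\eps=iG_\eps B_\omega G_\eps$ and $\|G_\eps\|\leq\eps^{-1}$. This yields
\[
\|\partial_\eps G_\eps f\|_{-1}\leq C\eps^{-1/2}\|f\|_1,\qquad\|\partial_\eps G_\eps f\|\leq C\eps^{-3/2}\|f\|_1.
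\]
By interpolation, $\|\partial_\eps G_\eps f\|_{-s}\leq C\eps^{s-3/2}\|f\|_1$, which is integrable at $\eps=0$. Hence $G_\eps(\nu,z)f$ has a limit $g(\nu,z)$ in $H^{-s}(M)$ as $\eps\to0+$, and
\begin{equation}\label{eq:rate}
\|G_\eps(\nu,z)f-g(\nu,z)\|_{-s}\leq C\eps^{s-1/2}\|f\|_1\quad\text{on }\Omega.
\end{equation}
If $\nu+\Im z>0$ then $g(\nu,z)=R_\nu(z)f$.

\textbf{2.} Fix $\eps$ and let $u=G_\eps(\nu,z)f$, which is smooth. For $(\nu',z')\in\Omega$ with $\omega'=\Re z'$, the resolvent identity reads
\[
G_\eps(\nu',z')f-u=G_\eps(\nu',z')\big(z'-z+i(\nu'-\nu)Q+i\eps(B_{\omega'}-B_\omega)\big)u.
\]
Therefore
\begin{equation}\label{eq:lip}
\|G_\eps(\nu',z')f-G_\eps(\nu,z)f\|\leq C\eps^{-1}\big(|z'-z|\,\|u\|+|\nu'-\nu|\,\|u\|_2\big).
\end{equation}
So $G_\eps f$ is continuous on $\Omega$, and by \eqref{eq:rate} so is its uniform limit $g$. Both sides of \eqref{eq:lap} equal $g(0,0)$. Finally, by \eqref{eq:rate}, \eqref{eq:lip} and \eqref{eq:half}, the left-hand side of \eqref{eq:holder} is at most
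\[
C\big(\eps^{s-1/2}+\eps^{-3/2}|\omega|\big)\|f\|_1.
\]
For $\omega\neq0$ we take $\eps=|\omega|^{1/2}$ and obtain \eqref{eq:holder}.
\end{proof}

\section{Long-time analysis of the forced equation}\label{s:final}

\subsection{Splitting Duhamel's formula}
For $\nu\geq0$ the operator $-iP_\nu$ is a bounded skew-adjoint perturbation of $-\nu Q$. It thus generates a strongly continuous semigroup $U_\nu(t)=e^{-itP_\nu}$ with $\|U_\nu(t)\|\leq e^{-c_0\nu t}$, and the solution of \eqref{eq:ve} is
\[
u_\nu(t)=-i\int_0^tU_\nu(\tau)f\,d\tau=-i\int_0^\infty\one_{\rr_+}(t-\tau)U_\nu(\tau)f\,d\tau,
\]
where $\rr_+=\{t\geq0\}$. Fix $\chi\in C_{\rm c}^\infty(\rr)$, supported in $[-2\delta,2\delta]$ and equal to $1$ on $[-\delta,\delta]$. We split the Heaviside function as $\one_{\rr_+}=\Theta+\psi$, where
\[
\Theta(t)=\int_{-\infty}^t\phi(\tau)\,d\tau,\qquad\phi(t)=\frac1{2\pi}\int_\rr e^{-i\omega t}\chi(\omega)\,d\omega.
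\]
Since $\phi$ is a Schwartz function with integral $1$, we have $|\psi(t)|\leq C_N(1+|t|)^{-N}$ for all $N$. An integration by parts shows that $\widehat\psi(\omega):=\int_\rr e^{i\omega t}\psi(t)\,dt$ satisfies $-i\omega\widehat\psi(\omega)=1-\chi(\omega)$. As $\widehat\psi$ is continuous,
\begin{equation}\label{eq:psihat}
\widehat\psi=0\quad\text{on }[-\delta,\delta].
\end{equation}
For $\nu\geq0$ and $t\geq0$ we define
\begin{equation}\label{eq:b}
b_\nu(t):=-i\int_0^\infty\psi(t-\tau)U_\nu(\tau)f\,d\tau=-i\int_{-\infty}^t\psi(\tau)U_\nu(t-\tau)f\,d\tau.
\end{equation}

Now let $\nu>0$. Since $-iU_\nu(\tau)f=\partial_\tau U_\nu(\tau)R_\nu(0)f$, integrating by parts gives
\[
-i\int_0^\infty\Theta(t-\tau)U_\nu(\tau)f\,d\tau=\Theta(t)u_{\nu,\infty}+\int_0^\infty\phi(t-\tau)U_\nu(\tau)R_\nu(0)f\,d\tau.
\]
We insert the definition of $\phi$ and use $\int_0^\infty e^{i\omega\tau}U_\nu(\tau)\,d\tau=-iR_\nu(\omega)$. All integrals converge absolutely, and we find
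\begin{equation}\label{eq:low}
u_\nu(t)-b_\nu(t)=\Theta(t)u_{\nu,\infty}+\int_\rr e^{-i\omega t}h_\nu(\omega)\,d\omega,
\end{equation}
where
\begin{equation}\label{eq:h}
h_\nu(\omega)=\frac{\chi(\omega)}{2\pi i}R_\nu(\omega)R_\nu(0)f=\frac{\chi(\omega)}{2\pi i}\,\frac{R_\nu(\omega)f-R_\nu(0)f}{\omega}.
\end{equation}

\subsection{Proof of the main result}
Part (1) of Theorem \ref{thm:main} is \eqref{eq:lap}; here and below it is enough to treat $\frac12<s\leq1$. The remaining parts follow from the next two statements.

\begin{theorem}\label{thm:dec}
Let $f\in C^\infty(M)$ and $e_\nu(t):=u_\nu(t)-u_{\nu,\infty}-b_\nu(t)$. For all $t\geq0$, $\nu>0$ and integers $N\geq0$,
\[
\|b_\nu(t)\|\leq\|\psi\|_{L^1}\|f\|,\qquad\|e_\nu(t)\|\leq C_N(1+t)^{-N}(1+\nu^{-1/3})^{N+2}\|f\|.
\]
In particular, parts {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
The first bound follows from \eqref{eq:b} and $\|U_\nu(\tau)\|\leq1$. By \eqref{eq:low},
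\[
e_\nu(t)=-\psi(t)u_{\nu,\infty}+\int_\rr e^{-i\omega t}h_\nu(\omega)\,d\omega.
\]
Since $\partial_\omega^jR_\nu(\omega)=j!\,R_\nu(\omega)^{j+1}$, Proposition \ref{prop:third} and the first formula in \eqref{eq:h} give
\[
\|u_{\nu,\infty}\|+\|\partial_\omega^jh_\nu(\omega)\|\leq C_j(1+\nu^{-1/3})^{j+2}\|f\|.
\]
The second bound follows, directly if $t\leq1$ and after $N$ integrations by parts in $\omega$ if $t\geq1$.

If $t\geq c\,\nu^{-1/3-\delta_1}$, then $1+\nu^{-1/3}\leq C(1+t)^\theta$ with $\theta=(1+3\delta_1)^{-1}<1$. Hence $\|e_\nu(t)\|\leq C(1+t)^{2\theta-(1-\theta)N}\|f\|$, and we get (3) by taking $N$ large.
\end{proof}

\begin{proposition}\label{prop:unif}
Let $f\in C^\infty(M)\cap\Ran\one_{[-\delta,\delta]}(P)$ and $\frac12<s\leq1$. Then $u_\nu(t)\to u_0(t)$ in $H^{-s}(M)$ as $\nu\to0+$, uniformly in $t\geq0$. Moreover, $u_0(t)\to u_{0,\infty}$ in $H^{-s}(M)$ as $t\to+\infty$.
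\end{proposition}

\begin{proof}
\textbf{1.} We begin with bounded times. As $P$ is bounded on $H^2(M)$, the function $\tau\mapsto U_0(\tau)f$ is continuous with values in $H^2(M)$. For each fixed $t$, therefore,
\[
U_\nu(t)f-U_0(t)f=-\nu\int_0^tU_\nu(t-\tau)QU_0(\tau)f\,d\tau\to0\quad\text{in }L^2(M)
\]
as $\nu\to0+$. For $0\leq t\leq T$, both $\|u_\nu(t)-u_0(t)\|$ and $\|b_\nu(t)-b_0(t)\|$ are at most
\[
C_T\int_0^\infty(1+\tau)^{-2}\|U_\nu(\tau)f-U_0(\tau)f\|\,d\tau.
\]
By dominated convergence, $u_\nu\to u_0$ and $b_\nu\to b_0$ in $L^2(M)$, uniformly on $[0,T]$.

\textbf{2.} By Proposition \ref{prop:lap} and the second formula in \eqref{eq:h}, $h_\nu(\omega)$ converges in $H^{-s}(M)$ for each $\omega\neq0$, and $\|h_\nu(\omega)\|_{-s}\leq C|\chi(\omega)|\,|\omega|^{\gamma-1}\|f\|_1$ for $\nu\leq1$. So $h_\nu$ has a limit $h_0$ in $L^1(\rr;H^{-s}(M))$. In view of \eqref{eq:low} and \eqref{eq:lap}, $u_\nu(t)-b_\nu(t)$ converges in $H^{-s}(M)$ uniformly in $t\geq0$. By step \textbf{1}, its limit is
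\begin{equation}\label{eq:low0}
u_0(t)-b_0(t)=\Theta(t)u_{0,\infty}+\int_\rr e^{-i\omega t}h_0(\omega)\,d\omega.
\end{equation}

\textbf{3.} It remains to treat $b_\nu$ at large times. Put $\rho(T)=\|f\|\int_T^\infty|\psi(\tau)|\,d\tau$. For $\nu=0$, the last integral in \eqref{eq:b} makes sense over all of $\rr$, and it then equals $e^{-itP}\widehat\psi(P)f$. This vanishes by \eqref{eq:psihat} and the assumption on $f$. Hence
\begin{equation}\label{eq:b0}
\|b_0(t)\|\leq\rho(t).
\end{equation}
For $\nu>0$ and $t\geq T\geq0$, the contribution of $\tau\leq T$ to the last expression in \eqref{eq:b} is $U_\nu(t-T)b_\nu(T)$. Thus $\|b_\nu(t)\|\leq\|b_\nu(T)\|+\rho(T)$. Together with step \textbf{1} and \eqref{eq:b0}, this gives
\[
\limsup_{\nu\to0+}\,\sup_{t\geq0}\|b_\nu(t)-b_0(t)\|\leq3\rho(T).
\]
Letting $T\to\infty$ and using step \textbf{2} proves the first assertion. The second follows from \eqref{eq:low0}, \eqref{eq:b0} and the Riemann--Lebesgue lemma.
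\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The spectral assumption on $f$ enters only in step \textbf{3}. So $u_\nu-b_\nu\to u_0-b_0$ in $H^{-s}(M)$, uniformly in $t\geq0$, for every smooth $f$. For $u_\nu$ itself some assumption is needed as soon as $P$ has a smooth eigenfunction. Indeed, if $Pf=\mu f$ with $\mu\neq0$ and $f\neq0$, then $u_0(t)=\mu^{-1}(e^{-i\mu t}-1)f$ oscillates forever, while $u_\nu(t)$ has a limit as $t\to+\infty$ for each $\nu>0$.
\end{remark}

\appendix

\section{Standard facts}\label{app}

\subsection{Pseudo-differential calculus}
We use the following properties; see e.g.~\cite[App.~E]{DZbook}.
\begin{enumerate}
\item Every smooth function on $T^*M\setminus0$ that is homogeneous of degree $\ell$ is the principal symbol of an operator in $\Psi^\ell(M)$, which can be taken symmetric if the function is real. The principal symbol determines the operator modulo $\Psi^{\ell-1}(M)$. It is multiplicative, and it is conjugated by taking adjoints.
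\item If $A_j\in\Psi^{\ell_j}(M)$ have principal symbols $a_j$, then $i[A_1,A_2]\in\Psi^{\ell_1+\ell_2-1}(M)$ has principal symbol $H_{a_1}a_2$.
\item Each $V\in\Psi^\ell(M)$ is bounded from $H^s(M)$ to $H^{s-\ell}(M)$. In particular, $V$ is compact on $L^2(M)$ if $\ell<0$, and $|\bra Vu,v\ket|\leq C\|u\|_1\|v\|_1$ if $\ell=2$.
\item If $V$ is elliptic and $Vu$ is smooth, then $u$ is smooth. The operator $Q$ is self-adjoint with domain $H^2(M)$, and $\|Q^{s/2}u\|$ is equivalent to the usual norm of $H^s(M)$.
\end{enumerate}

\subsection{Polarization and interpolation}
If a sesquilinear form on $C^\infty(M)$ satisfies $|\beta(f,f)|\leq C\|f\|_s^2$ for all $f$, then the polarization identity gives $|\beta(f,g)|\leq2C\|f\|_s\|g\|_s$. For $\beta(f,g)=\bra Xf,g\ket$ this means that $\|Xf\|_{-s}\leq2C\|f\|_s$.

For $0\leq s\leq1$ and $w\in L^2(M)$ we have $\|w\|_{-s}\leq\|w\|^{1-s}\|w\|_{-1}^s$, by the spectral theorem for $Q$ and H\"older's inequality.

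\begin{thebibliography}{99}

\bibitem{ABG} W.~O.~Amrein, A.~Boutet de Monvel and V.~Georgescu, \emph{$C_0$-groups, commutator methods and spectral theory of $N$-body Hamiltonians}, Birkh\"auser, 1996.

\bibitem{BG} N.~Boussa\"{\i}d and S.~Gol\'enia, Limiting absorption principle for some long range perturbations of Dirac systems at threshold energies, \emph{Comm. Math. Phys.} 299 (2010), 677--708.

\bibitem{ChS} R.~Chill and D.~Seifert, Quantified versions of Ingham's theorem, \emph{Bull. Lond. Math. Soc.} 48 (2016), 519--532.

\bibitem{CdV} Y.~Colin de Verdi\`ere, Spectral theory of pseudodifferential operators of degree 0 and an application to forced linear waves, \emph{Anal. PDE} 13 (2020), 1521--1537. Numbering as in arXiv:1804.03367.

\bibitem{CS} Y.~Colin de Verdi\`ere and L.~Saint-Raymond, Attractors for two-dimensional waves with homogeneous Hamiltonians of degree 0, \emph{Comm. Pure Appl. Math.} 73 (2020), 421--462.

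\bibitem{DZbook} S.~Dyatlov and M.~Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, Microlocal analysis of forced waves, \emph{Pure Appl. Anal.} 1 (2019), 359--384.

\bibitem{FW} N.~Frantz and M.~Wrochna, Long-time evolution of forced waves in the low viscosity regime, arXiv:2508.00189 (2025).

\bibitem{GZ} J.~Galkowski and M.~Zworski, Viscosity limits for zeroth-order pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 75 (2022), 1798--1869.

\bibitem{Ingham} A.~E.~Ingham, On Wiener's method in Tauberian theorems, \emph{Proc. London Math. Soc.} (2) 38 (1935), 458--480.

\bibitem{JW} M.~J\'ez\'equel and J.~Wang, Stationary internal waves in a two-dimensional aquarium at low viscosity, arXiv:2601.07391 (2026).

\bibitem{Lew} J.~Lewowicz, Lyapunov functions and topological stability, \emph{J. Differential Equations} 38 (1980), 192--209.

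\bibitem{Mane} R.~Ma\~n\'e, Quasi-Anosov diffeomorphisms and hyperbolic manifolds, \emph{Trans. Amer. Math. Soc.} 229 (1977), 351--370.

\bibitem{Mourre} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981), 391--408.

\bibitem{PSS} P.~Perry, I.~M.~Sigal and B.~Simon, Spectral analysis of $N$-body Schr\"odinger operators, \emph{Ann. of Math.} 114 (1981), 519--567.

\bibitem{Royer1} J.~Royer, Limiting absorption principle for the dissipative Helmholtz equation, \emph{Comm. Partial Differential Equations} 35 (2010), 1458--1489.

\bibitem{Royer2} J.~Royer, Mourre's commutators method for a dissipative form perturbation, \emph{J. Operator Theory} 76 (2016), 351--385.

\bibitem{Wang} J.~Wang, Dynamics of resonances for 0th order pseudodifferential operators, \emph{Comm. Math. Phys.} 391 (2022), 643--668.

\end{thebibliography}

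\end{document}
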